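\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\title{A short proof of residual finiteness for outer automorphisms of
relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Conj}{Conj}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\sl Mathematics Subject Classification.}
20F65, 20F67, 20E26, 20E36, 20F28.}
\footnotetext{{\sl Keywords and phrases.} Relatively hyperbolic groups,
Conjugating automorphisms, Gromov boundary, Residual finiteness.}}

\begin{abstract}
Metaftsis and Sykiotis proved that if a relatively hyperbolic group $G$ is
conjugacy separable, then all virtually torsion-free subgroups of $\Out(G)$
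are residually finite. We give a short proof of this theorem. It rests on
one application of the triangle inequality and on the compactness of the
Gromov compactification.
\end{abstract}

\section{Introduction}

The theory of relatively hyperbolic groups goes back to Gromov \cite{Gro}
and was built up by Farb \cite{Fa}, Bowditch \cite{Bo} and Osin \cite{Os},
among others. It extends the theory of hyperbolic groups by allowing
arbitrary behaviour inside certain prescribed subgroups, which play the part
of the cusps of a hyperbolic manifold.

We work with Bowditch's dynamical definition, as do Metaftsis and Sykiotis
in \cite{MS2}. Let $G$ be a finitely generated group acting properly
discontinuously by isometries on a proper hyperbolic geodesic space $X$. If
the induced convergence action on $\partial X$ is geometrically finite and
the maximal parabolic subgroups are finitely generated, then $G$ is said to
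be \emph{hyperbolic relative to} these subgroups. As in \cite{MS2}, the term
\emph{relatively hyperbolic} includes the requirement that \emph{$G$ is not
itself parabolic}. Examples are hyperbolic groups, fundamental groups of
finite volume hyperbolic manifolds, non-trivial free products of finitely
generated groups, and non-abelian limit groups \cite{Da}.

Grossman \cite{Gr} established the residual finiteness of mapping class
groups by studying the automorphisms that preserve every conjugacy class.
Metaftsis and Sykiotis carried her method over to hyperbolic groups
\cite{MS1} and then to relatively hyperbolic groups \cite{MS2}. The aim of
this note is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{MS2}}]\label{thm:main}
If $G$ is relatively hyperbolic and conjugacy separable, then every
virtually torsion-free subgroup of $\Out(G)$ is residually finite.
\end{thm}

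Two applications are given in \cite{MS2}: the whole of $\Out(G)$ is
residually finite when $G$ is a limit group, and also when $G$ splits as a
finite graph of polycyclic-by-finite groups over finite edge groups. Their
derivation from Theorem \ref{thm:main} is unaffected and is not repeated
here.

The difficulty in the theorem is to show that only finitely many outer
automorphisms preserve all conjugacy classes. In \cite{MS2} this is done by
constructing an action on an $\mathbb R$-tree as an ultralimit, with the
help of a divergence result of Belegradek and Szczepa\'nski \cite{BS}, and
then computing its translation lengths. Minasyan and Osin \cite{MO} gave a
second proof, by an analysis of components of paths in relative Cayley
graphs, and Antol\'{\i}n, Minasyan and Sisto \cite{AMS} extended it to
acylindrically hyperbolic groups. For torsion-free hyperbolic groups,
Bogopolski and Ventura \cite{BV} gave an effective proof by cancellation
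estimates. These three papers obtain more precise conclusions, at
considerably greater length.

The proof below uses none of these results. Its starting point is that if
conjugates of a fixed element converge to a boundary point, then their
inverses converge to the same point. Comparing $g$ with $cg$, we deduce that
when class-preserving automorphisms fix $c$, the images of $g$ can escape to
infinity only towards a fixed point of $c$. Two applications of this fact
give the required finiteness.

\section{Proofs of the main results}

Recall that $G$ is \emph{conjugacy separable} if non-conjugate elements of
$G$ always have non-conjugate images in some finite quotient. Following
\cite{MS2}, we call $f\in\Aut(G)$ \emph{conjugating} if it maps each
conjugacy class to itself, and we write $\Conj(G)$ for the group of such
automorphisms. It contains $\Inn(G)$. We shall show that $\Conj(G)/\Inn(G)$
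is finite, and then deduce Theorem \ref{thm:main} by Grossman's argument.

From now on $G$ is relatively hyperbolic and $X$ is as in the definition.
The space $\overline X=X\cup\partial X$ is compact and metrizable, and $G$
acts on it by homeomorphisms. Fix $o\in X$ and, for $g,h\in G$, put
\[
|g|=d(o,go),\qquad (g\,|\,h)=\tfrac12\big(|g|+|h|-d(go,ho)\big).
\]
For $p\in\partial X$ we write $g_n\to p$ if $g_no\to p$ in $\overline X$;
this forces $|g_n|\to\infty$. We need only the following standard facts.

\begin{itemize}
\item[(A)] Every infinite subset of $G$ contains a sequence converging to a
point of $\partial X$. This holds because the action is proper and
$\overline X$ is compact.

\item[(B)] If $g_n\to p$ and $(g_n\,|\,h_n)\to\infty$, then $h_n\to p$. This
is the description of $\partial X$ by Gromov products
\cite[Chapter III.H.3]{BH}. In particular $g_nc\to p$ for every fixed
$c\in G$, since $(g_n\,|\,g_nc)\geq|g_n|-|c|$. On the other hand,
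$cg_n\to cp$ by continuity.

\item[(C)] A loxodromic element $a$ has exactly two fixed points $a^+,a^-$
in $\partial X$, and $a^kz\to a^{\pm}$ as $k\to\pm\infty$ for every
$z\in X$. A non-parabolic group acting properly discontinuously on $X$ is
finite, or has a finite index subgroup generated by a loxodromic element, or
contains two loxodromic elements with no common fixed point in $\partial X$.
This is the usual classification of discrete groups of isometries; see
\cite[\S 8.2]{Gro} and \cite[\S 2]{Tu}.
\end{itemize}

\begin{lem}\label{lem:limit}
Let $(f_n)$ be a sequence in $\Conj(G)$ and let $g\in G$. Write
$f_n(g)=x_ngx_n^{-1}$ with $x_n\in G$, and suppose that
$f_n(g)\to p\in\partial X$. Then:
\begin{itemize}
\item[{\rm (i)}] $x_n\to p$ and $f_n(g)^{-1}\to p$;
\item[{\rm (ii)}] if $c\in G$ satisfies $f_n(c)=c$ for all $n$, then $cp=p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $g_n=f_n(g)$. Since $x_n^{-1}g_n^{\pm1}=g^{\pm1}x_n^{-1}$, the
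triangle inequality gives
$d(x_no,g_n^{\pm1}o)=|g^{\pm1}x_n^{-1}|\leq|g|+|x_n|$. Therefore
\[
(x_n\,|\,g_n^{\pm1})\geq\tfrac12\big(|g_n|-|g|\big)\longrightarrow\infty .
\]
By (B), the plus sign yields $x_n\to p$, and then the minus sign yields
$g_n^{-1}\to p$.

(ii) We have $f_n(cg)=cg_n\to cp$, so (i), applied to $cg$, shows that
$f_n(cg)^{-1}\to cp$. But $f_n(cg)^{-1}=g_n^{-1}c^{-1}\to p$, by (i) and
(B). Hence $cp=p$.
\end{proof}

\begin{lem}\label{lem:finite}
The group $\Conj(G)/\Inn(G)$ is finite.
\end{lem}

\begin{proof}
If the center of $G$ has finite index, then each of the finitely many
generators of $G$ has finitely many conjugates, and $\Conj(G)$ is finite.
Otherwise there are $a,b\in G$ such that
\begin{equation}\label{eq:pair}
a \text{ is loxodromic and } b \text{ fixes neither } a^+
\text{ nor } a^-.
\end{equation}
Indeed, by (C) this needs checking only when $\langle a\rangle$ has finite
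index for some loxodromic $a$. Passing to a power of $a$, we may take
$\langle a\rangle$ to be normal. As $a$ is not central, some $b$ conjugates
it to $a^{-1}$, and this $b$ interchanges $a^+$ and $a^-$.

Choose an open neighborhood $V$ of $a^-$ in $\overline X$ whose closure
$\overline V$ misses $a^+$, and put
\[
K=(a\overline V)\setminus V .
\]
This closed set contains neither $a^+$ nor $a^-$. It meets the
$\langle a\rangle$-orbit of every $z\in X$: by (C) there is a largest $k$
with $a^kz\in V$, and then $a^{k+1}z\in K$.

Every coset of $\Inn(G)$ in $\Conj(G)$ contains an automorphism $f$ with
$f(a)=a$. If $f(b)=xbx^{-1}$, then following $f$ by conjugation by $a^k$
keeps $a$ fixed and replaces $x$ by $a^kx$, so we can also arrange that
$xo\in K$. Thus, if the lemma fails, there are pairwise distinct
$f_1,f_2,\ldots\in\Conj(G)$ and elements $x_n\in G$ with
\[
f_n(a)=a,\qquad f_n(b)=x_nbx_n^{-1},\qquad x_no\in K .
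\]

Suppose that $f_n(b)$ takes infinitely many values. By (A), we have
$f_n(b)\to p\in\partial X$ along a subsequence. Then $p\in K$ by Lemma
\ref{lem:limit}(i) and $ap=p$ by Lemma \ref{lem:limit}(ii), although $K$
contains neither $a^+$ nor $a^-$. So $f_n(b)$ takes finitely many values,
and after passing to a subsequence we may assume that it is constant.

The conjugating automorphisms $h_n=f_1^{-1}f_n$ are now pairwise distinct,
and they fix both $a$ and $b$. Since $G$ is finitely generated, $h_n(s)$
takes infinitely many values for some generator $s$. By (A), we have
$h_n(s)\to q\in\partial X$ along a subsequence. Lemma \ref{lem:limit}(ii)
gives $aq=q=bq$, contrary to (\ref{eq:pair}).
\end{proof}

\begin{rem}
Geometric finiteness was not used. Lemma \ref{lem:finite} therefore holds
for every finitely generated, non-parabolic group acting properly
discontinuously by isometries on a proper hyperbolic geodesic space.
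\end{rem}

\begin{rem}
The idea of testing an action on products of two elements comes from Serre's
lemma for trees \cite[Chapter I, Proposition 26]{Se}, and Lemma
\ref{lem:limit}(ii) may be seen as a version of it at infinity. A
quantitative version for hyperbolic spaces is due to Breuillard and Fujiwara
\cite[Theorem 1.4]{BF}. Their inequality could replace the $\mathbb R$-tree
in \cite{MS2}, but that route would depend both on its proof, which uses a
Helly-type theorem, and on the divergence result of \cite{BS}. The plan of
controlling two elements before treating the other generators, and the
adjustment of a conjugator by powers of an element, both appear in
\cite{BV}. The set $K$ is the familiar fundamental domain of a loxodromic
element.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We include Grossman's argument \cite{Gr} for completeness. For $m\geq1$, let
$N_m$ be the intersection of all subgroups of $G$ of index at most $m$. It
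is characteristic, and it has finite index because $G$ is finitely
generated. Consider the natural homomorphism
\[
\pi:\Out(G)\longrightarrow\prod_{m\geq1}\Out(G/N_m).
\]
If $f\in\Aut(G)$ is not conjugating, then by conjugacy separability there is
$g\in G$ such that $g$ and $f(g)$ have non-conjugate images in a finite
quotient, say of order $m$. This quotient factors through $G/N_m$, so $f$
induces a non-inner automorphism of $G/N_m$. Hence $\ker\pi$ is contained in
$\Conj(G)/\Inn(G)$, and it is finite by Lemma \ref{lem:finite}.

Now let $H\leq\Out(G)$ have a torsion-free subgroup $H_0$ of finite index.
Then $H_0\cap\ker\pi=1$, so $H_0$ embeds in a product of finite groups.
The finite index subgroups of $H_0$ thus have trivial intersection. They
also have finite index in $H$, and so $H$ is residually finite.
\end{proof}

\begin{rem}
When $G$ is non-elementary and has no non-trivial finite normal subgroup,
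one has $\Conj(G)=\Inn(G)$ by \cite[Corollary 1.2]{MO}. Theorem
\ref{thm:main} does not need this sharper statement, and we have not
reproved it.
\end{rem}

\end{document}
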